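\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
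\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hilb}{\operatorname{-Hilb}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\supp}{\operatorname{supp}}

\title{The Cautis--Logvinenko conjecture for every crepant resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G\subset\SL(3,\CC)$ be a finite subgroup. Craw, Lin and Yamagishi proved that the derived McKay equivalence sends $\cO_0\otimes\rho$ to a pure sheaf on the $G$-Hilbert scheme whenever $\rho$ is irreducible and nontrivial. We extend their theorem to every crepant resolution of $\CC^3/G$, projective or not: each one admits a derived equivalence sending these objects to sheaves in degree $0$ or $-1$. We show by example that the equivalences defined by moduli of $G$-constellations cannot achieve this in general. When $G$ is nonabelian with centre of order at least three, we also obtain on every crepant resolution a purity theorem that includes the trivial representation.
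\end{abstract}

\maketitle

\section{Introduction}

When $G$ is a finite subgroup of $\SL(2,\CC)$, the quotient $\CC^2/G$ has a unique crepant resolution. Kapranov and Vasserot~\cite{KV00} showed that its derived category is equivalent to $D^G(\CC^2)$, and that the simple sheaves $\cO_0\otimes\rho$ indexed by the nontrivial irreducible representations correspond to line bundles on the exceptional curves. This is the geometric form of the McKay correspondence.

When $G$ is a finite subgroup of $\SL(3,\CC)$, the quotient $X:=\CC^3/G$ may have many crepant resolutions, and they need not be projective. Bridgeland, King and Reid~\cite{BKR01} proved that $Y:=G\hilb(\CC^3)$ is one of them, and that its universal family defines an equivalence
\[
\Psi\colon D^G(\CC^3)\stackrel{\sim}{\longrightarrow}D(Y).
\]
A complex is called a \emph{pure sheaf} if it has exactly one nonzero cohomology sheaf. Cautis and Logvinenko \cite{CL09,CL14} proposed that on this particular resolution, representations again correspond to sheaves.

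\begin{conjecture}[Cautis--Logvinenko]\label{conj:CL}
If $\rho$ is a nontrivial irreducible representation of $G$, then $\Psi(\cO_0\otimes\rho)$ is a pure sheaf in degree $0$ or $-1$.
\end{conjecture}

The abelian case was settled in \cite{CL09,CCL17}, and the general case by Craw, Lin and Yamagishi \cite[Theorem~1.2]{CLY26}. They divide the nontrivial irreducible representations into three types. In type $(+)$ the object $\Psi(\cO_0\otimes\rho)$ is a sheaf supported on a surface, in type $(0)$ it is $\cO_\ell(-1)$ for a curve $\ell\cong\PP^1$, and in type $(-)$ it is a sheaf supported on a surface and placed in degree $-1$. The proof depends on the fact that $Y$ parametrises cyclic modules, and this property singles out $Y$ among the crepant resolutions of $X$.

\medskip

Our main result extends the conjecture and the trichotomy to all crepant resolutions. Write $R:=\CC[x_1,x_2,x_3]^G$ for the coordinate ring of $X$.

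\begin{theorem}\label{thm:main}
Let $G\subset\SL(3,\CC)$ be a finite subgroup, and let $Z\to\CC^3/G$ be any crepant resolution, not necessarily projective. There is an $R$-linear equivalence
\[
\Psi_Z\colon D^G(\CC^3)\stackrel{\sim}{\longrightarrow}D(Z)
\]
such that for each nontrivial irreducible representation $\rho$, the object $\Psi_Z(\cO_0\otimes\rho)$ is a pure sheaf with connected, proper support. According to the type of $\rho$, this sheaf
\begin{enumerate}
\item[$(+)$] lies in degree $0$ and has support of dimension two;
\item[$(0)$] lies in degree $0$ or $-1$ and is Cohen--Macaulay of dimension one; or
\item[$(-)$] lies in degree $-1$ and has support of dimension two.
\end{enumerate}
Moreover, $\Psi_Z(\cO_{\CC^3}\otimes\rho)$ is a torsion-free sheaf of rank $\dim\rho$ for every $\rho$. The functors $\Psi_Z$ and $\Psi$ agree on a common open subset of $Z$ and $Y$ whose complement has dimension at most one, and $\Psi_Y=\Psi$.
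\end{theorem}

In particular, the surfaces in the support of $\Psi_Z(\cO_0\otimes\rho)$ and their multiplicities do not depend on $Z$, so they are recorded by the sign-coherent matrix of \cite[Theorem~1.3]{CLY26}. We do not claim that the supports in types $(\pm)$ are equidimensional when $Z\neq Y$.

For projective $Z$ there are obvious candidates for $\Psi_Z$. By Craw--Ishii~\cite{CI04} in the abelian case and Yamagishi~\cite{Yam25} in general, $Z$ is a moduli space $\cM_\theta$ of $\theta$-stable $G$-constellations for some generic $\theta$. Every such $\theta$ defines an $R$-linear equivalence that sends each $\cO_{\CC^3}\otimes\rho$ to a locally free sheaf. Our second result shows that all of these candidates can fail at once.

\begin{theorem}\label{thm:sharp}
Let $G\cong(\ZZ/8)^2$ be the group of diagonal matrices in $\SL(3,\CC)$ of order dividing $8$. There is a projective crepant resolution $Z\to\CC^3/G$ with the following property. If an $R$-linear equivalence $\Psi'\colon D^G(\CC^3)\to D(Z)$ sends every $\cO_{\CC^3}\otimes\rho$ to a locally free sheaf, then
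\[
\cH^{-2}\big(\Psi'(\cO_0\otimes\rho)\big)\neq0
\]
for some nontrivial irreducible representation $\rho$.
\end{theorem}

Thus the statement of Conjecture~\ref{conj:CL} is false for every GIT chamber that defines this resolution, and `torsion-free' cannot be replaced by `locally free' in Theorem~\ref{thm:main}.

\medskip

The trivial representation $\rho_0$ is excluded from Conjecture~\ref{conj:CL} because $\Psi(\cO_0\otimes\rho_0)$ need not be pure \cite{CL14,CCL17}. For a large class of groups, a different equivalence removes this exception too.

\begin{theorem}\label{thm:trivial}
Suppose that $G\subset\SL(3,\CC)$ has a central cyclic subgroup of type $\frac1m(1,1,m-2)$ with $m\geq3$. This holds whenever $G$ is nonabelian and its centre has order at least three. Then every crepant resolution $Z\to\CC^3/G$ admits an equivalence $D^G(\CC^3)\to D(Z)$ that sends $\cO_0\otimes\rho$ to a pure sheaf with support of dimension two for every irreducible representation $\rho$, including $\rho_0$.
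\end{theorem}

We do not know whether the trivial representation can be made pure along with the others for all $G$ and $Z$.

\medskip

The equivalence in Theorem~\ref{thm:main} is given by
\begin{equation}\label{eqn:PsiZ}
\Psi_Z(-):=L^{-n}\otimes\Xi\big(L^{n}\otimes\Psi(-)\big)\qquad\text{for }n\gg0.
\end{equation}
Here $\Xi\colon D(Y)\to D(Z)$ is assembled from the flop functors of Bridgeland~\cite{Bri02} and Chen~\cite{Che02}, and $L$ is a line bundle on $Y$ that we identify with its proper transform on $Z$.

The choice of $L$ is subject to two opposing constraints, both visible for the Atiyah flop of a curve $\ell$. A two-dimensional sheaf with quotient $\cO_\ell(-2)$ is not sent to a pure sheaf, so the sheaves of types $(\pm)$ must be made positive. However, $\cO_\ell(d)$ is not sent to a pure sheaf for any $d\geq0$, so the sheaves of type $(0)$ must not be twisted. We therefore take $L$ to be the pullback of an ample bundle under a morphism $f$ that contracts the curves of type $(0)$. The key step, Proposition~\ref{prop:vanishing}, is that $R^1f_*$ vanishes on all sheaves of types $(\pm)$, so they need no twist along the fibres of $f$. Its proof uses the theorem of \cite{CLY26}, and adapts a comparison of $G$-clusters from \cite[Section~4]{CLY26} that goes back to Ishii--Ueda~\cite{IU16}.

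Sections~\ref{sec:flops} and~\ref{sec:nonprojective} supply the auxiliary facts about $\Xi$. They use the null-category techniques of \cite{Bri02,VdB04,BB22}. They are close in spirit to the theorem of Hirano--Wemyss~\cite{HW18} that, for flopping contractions, a minimal chain of flops acts as a single tilt. An earlier derived McKay correspondence for a nonprojective resolution was constructed in an abelian example by Logvinenko~\cite{Log08}. We prove Theorems~\ref{thm:main} and~\ref{thm:trivial} in Section~\ref{sec:transport}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:example}.

\smallskip

\noindent\textbf{Notation.}
Varieties are separated and defined over $\CC$, and points are closed unless we say otherwise. We write $D(Z)$ for the bounded derived category of coherent sheaves on $Z$, and $\cH^k(E)$ for the cohomology sheaves of $E\in D(Z)$. Cohen--Macaulay sheaves are understood to have equidimensional support. The image of the origin in $X$ is denoted $o$.

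\section{Crepant resolutions and the $G$-Hilbert scheme}

This section collects the known results that we use throughout.

\subsection{Crepant resolutions}
A \emph{crepant resolution} is a proper birational morphism $Z\to X$ from a nonsingular variety such that a generator of $\omega_X\cong\cO_X$ pulls back to a generator of $\omega_Z$. Any two are isomorphic in codimension one, so we may identify their divisors, their line bundles, and the spaces of sections of those line bundles. A proper birational morphism over $X$ between open subsets of crepant resolutions identifies the canonical bundles. It is therefore \'etale, and hence an isomorphism.

We need the following case of the minimal model programme; see \cite{Kol89} and \cite[Theorem~3.24 and Chapter~6]{KM98}.

\begin{theorem}\label{thm:mmp}
Let $Z$ be a projective crepant resolution, and let $D$ be an effective divisor such that $|D|$ has no fixed component. There is a finite sequence of flops over $X$, starting at $Z$ and passing through projective crepant resolutions, after which $D$ is semiample. At each step, $D$ is negative on the curves that are removed and positive on the curves that replace them.
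\end{theorem}

\subsection{Amplitude}
Let $T$ be a nonsingular variety. An object $E\in D(T)$ has \emph{amplitude in $[a,b]$} if it is locally isomorphic to a complex of locally free sheaves in degrees $a,\dots,b$. Equivalently, all of its derived fibres lie in these degrees, that is, $\Ext^k(E,\cO_t)=0$ for all $t\in T$ and $k\notin[-b,-a]$. This condition is closed under extensions. The acyclicity lemma of Peskine--Szpiro~\cite{PS73} and the Auslander--Buchsbaum formula give the following.

\begin{lemma}\label{lem:CM}
A nonzero object of $D(T)$ is a Cohen--Macaulay sheaf of codimension $d$ if and only if it has amplitude in $[-d,0]$ and its support has codimension at least $d$.
\end{lemma}

\subsection{The $G$-Hilbert scheme}
We regard $G$-equivariant sheaves on $\CC^3$ as modules over the skew group algebra $A:=\CC[x_1,x_2,x_3]\rtimes G$. A finite-dimensional module is \emph{nilpotent} if it is supported at the origin. In that case its composition factors are among the simple modules $S_\rho:=\cO_0\otimes\rho$ for $\rho\in\Irr(G)$.

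Let $\tau\colon Y\to X$ be the $G$-Hilbert scheme. Its tautological bundle $\cR=\bigoplus_\rho\cR_\rho\otimes\rho$ is globally generated, and $\cR_\rho$ has rank $\dim\rho$. By \cite{BKR01}, the morphism $\tau$ is a projective crepant resolution, and
\[
\Phi(E):=\bR\Gamma(\cR\otimes E)=\bigoplus_{\rho\in\Irr(G)}\bR\Gamma(\cR_\rho\otimes E)\otimes\rho
\]
defines an equivalence $D(Y)\to D^G(\CC^3)$. It matches the objects supported on $\tau^{-1}(o)$ with those whose cohomology is nilpotent. Its inverse $\Psi$ sends $\cO_{\CC^3}\otimes\rho$ to $\cR_\rho^\vee$. For $y\in Y$, the module $V_y:=\Phi(\cO_y)$ is a quotient of $\CC[x_1,x_2,x_3]$ that is isomorphic to the regular representation of $G$. Serre duality takes the form $\Ext^k(E,F)\cong\Ext^{3-k}(F,E)^*$ when $E$ or $F$ has proper support, both in $D^G(\CC^3)$ and on any crepant resolution.

The next statement is \cite[Theorem~1.2]{CLY26}, together with the two-term locally free resolutions obtained in the proofs of \cite[Propositions~3.3 and~6.4]{CLY26}.

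\begin{theorem}[Craw--Lin--Yamagishi]\label{thm:CLY}
There is a partition $\Irr(G)\setminus\{\rho_0\}=I_+\sqcup I_0\sqcup I_-$ such that
\[
\Psi(S_\rho)\cong
\begin{cases}
F_\rho&\text{for }\rho\in I_+,\\
\cO_{\ell_\rho}(-1)&\text{for }\rho\in I_0,\\
F_\rho[1]&\text{for }\rho\in I_-,
\end{cases}
\]
where each $F_\rho$ is a Cohen--Macaulay sheaf of dimension two, and each $\ell_\rho\subset Y$ is isomorphic to $\PP^1$.
\end{theorem}

\section{Contracting the curves of type $(0)$}

We now construct the line bundle in \eqref{eqn:PsiZ} and prove the vanishing result on which Theorem~\ref{thm:main} rests. Set
\begin{equation}\label{eqn:L}
L:=\bigotimes_{\rho\notin I_0}\det(\cR_\rho).
\end{equation}
For each $\rho\notin I_0$, choose finitely many homogeneous sections that generate $\cR_\rho$. They define a $\CC^*$-equivariant morphism from $Y$ to the product of $X$ with a product of Grassmannians. Let
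\[
f\colon Y\longrightarrow\overline Y
\]
be the first map in its Stein factorisation. Then $\overline Y$ is normal and projective over $X$, the morphism $f$ is birational, and $L$ is the pullback of an ample line bundle. For $\rho\notin I_0$, the bundle $\cR_\rho$ is pulled back from $\overline Y$. As $\omega_Y$ is trivial, Grauert--Riemenschneider vanishing gives $\bR f_*\cO_Y\cong\cO_{\overline Y}$.

\begin{lemma}\label{lem:fibres}
The bundle $L$ is trivial on $\ell_\sigma$ for every $\sigma\in I_0$, and the fibres of $f$ have dimension at most one.
\end{lemma}

\begin{proof}
The degree of $\cR_\rho$ on $\ell_\sigma$ equals $\chi(\cR_\rho\otimes\cO_{\ell_\sigma}(-1))$, which is the multiplicity of $\rho$ in $S_\sigma$. It vanishes for $\rho\neq\sigma$, giving the first statement.

Suppose that $f$ maps a prime divisor $D$ to a point. Since $\tau$ is birational and $\CC^*$-equivariant, only its fibre over $o$ can have dimension two, so $D\subseteq\tau^{-1}(o)$. The Grothendieck group of sheaves supported on $\tau^{-1}(o)$ has basis $\{[\Psi(S_\rho)]\}_{\rho\in\Irr(G)}$, and the coefficient of $[\Psi(S_\rho)]$ in a class $\alpha$ is $\chi(\cR_\rho\otimes\alpha)$. Take
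\[
\alpha=[\cO_D]-\chi(\cO_D)[\cO_y]
\]
for some $y\in D$. For $\rho\notin I_0$ the bundle $\cR_\rho|_D$ is trivial, so the corresponding coefficient is zero. Hence $\alpha$ is a combination of the classes $[\cO_{\ell_\sigma}(-1)]$. This is impossible, because length at the generic point of $D$ is an additive function that is $1$ on $\alpha$ and $0$ on these classes.
\end{proof}

A representation of type $(-)$ never occurs in the socle of a module $V_y$. The next lemma shows that it still does not occur after we factor out a submodule built from simple modules of type $(0)$.

\begin{lemma}\label{lem:socle}
Let $y\in\tau^{-1}(o)$, and let $M\subset V_y$ be a submodule whose composition factors all lie in $\{S_\sigma\mid\sigma\in I_0\}$. Then $\Hom_A(S_\rho,V_y/M)=0$ for every $\rho\in I_-$.
\end{lemma}

\begin{proof}
Write $Q:=V_y/M$, and suppose that there is an exact sequence
\[
0\longrightarrow S_\rho\longrightarrow Q\longrightarrow Q'\longrightarrow0.
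\]
Since $\supp F_\rho$ is a surface, it contains a point $u$ outside the set $\{y\}\cup\bigcup_{\sigma\in I_0}\ell_\sigma$. The object $\Psi(Q)$ is supported on that set, so $\Ext_A^k(V_u,Q)=0$ for all $k$. Therefore
\[
\Hom_A(V_u,Q')\cong\Ext^1_A(V_u,S_\rho)\cong\Ext^2_A(S_\rho,V_u)^*\cong\Ext^1_Y(F_\rho,\cO_u)^*.
\]
The last space is nonzero because $F_\rho$ is not free at $u$.

Each of $V_u$ and $Q'$ is generated by its one-dimensional space of invariants, so a nonzero homomorphism $V_u\to Q'$ is surjective. Its kernel is isomorphic to $M\oplus S_\rho$ as a representation of $G$, and it is nilpotent because $u\in\tau^{-1}(o)$. Hence $V_u$ has a submodule $S_\sigma$ for some $\sigma\in I_0\cup\{\rho\}$. However,
\[
\Hom_A(S_\sigma,V_u)\cong\Hom_{D(Y)}(\Psi(S_\sigma),\cO_u)
\]
vanishes for $\sigma\in I_0$ because $u\notin\ell_\sigma$, and it vanishes for $\sigma=\rho$ because $\Psi(S_\rho)$ lies in degree $-1$. This is a contradiction.
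\end{proof}

\begin{proposition}\label{prop:vanishing}
We have $R^1f_*F_\rho=0$ for all $\rho\in I_+\cup I_-$, and $R^1f_*\cR_\rho^\vee=0$ for all $\rho\in\Irr(G)$.
\end{proposition}

\begin{proof}
Let $E$ be one of these sheaves. The image in $X$ of the support of $R^1f_*E$ is closed and $\CC^*$-invariant, so it is empty or contains $o$. By Lemma~\ref{lem:fibres}, the functor $R^1f_*$ is right exact, and hence it commutes with restriction to fibres. It therefore suffices to prove that $H^1(c,E|_c)=0$ for each one-dimensional scheme-theoretic fibre $c$ of $f$ lying over $o$.

Locally over $\overline Y$, the ideal sheaf of $c$ is a quotient of a free sheaf, so $R^1f_*$ vanishes on it. As in \cite[Section~3.4]{VdB04}, it follows that $H^0(\cO_c)=\CC$ and $H^1(\cO_c)=0$. In particular $\cO_c$ has no zero-dimensional subsheaf, so $c$ is a Cohen--Macaulay curve. Serre duality on $c$ gives
\begin{equation}\label{eqn:serre}
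H^1(c,E|_c)^*\cong\Hom_Y(E,\omega_c)\cong\Hom\big(\Phi(E),\Phi(\omega_c)\big).
\end{equation}

To compute $\Phi(\omega_c)$, choose $y\in c$ and let $\cI$ be the kernel of $\cO_c\to\cO_y$. Then $\bR\Gamma(\cI)=0$. The functor $\mathbb D:=\mathcal Ext^2_Y(-,\omega_Y)$ is a duality on Cohen--Macaulay sheaves of dimension one, and it yields an exact sequence of $\cO_c$-modules
\[
0\longrightarrow\omega_c\longrightarrow\mathbb D\cI\longrightarrow\cO_y\longrightarrow0
\]
with $\bR\Gamma(\mathbb D\cI)=0$. Since $\cR$ is globally generated, $H^1(\cR\otimes\mathbb D\cI)=0$, so $M:=\Phi(\mathbb D\cI)$ is a nilpotent module. Since $\cR_\rho|_c$ is trivial for $\rho\notin I_0$, every composition factor of $M$ is of type $(0)$. We have an exact triangle
\[
\Phi(\omega_c)\longrightarrow M\longrightarrow V_y.
\]
If the kernel of $M\to V_y$ were nonzero, it would contain $S_\sigma$ for some $\sigma\in I_0$. This would give a nonzero element of
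\[
\Hom\big(S_\sigma,\Phi(\omega_c)\big)\cong\Hom_Y\big(\cO_{\ell_\sigma}(-1),\omega_c\big)\cong\Hom_Y\big(\cO_c,\cO_{\ell_\sigma}(-1)\big)=0,
\]
where the second isomorphism is induced by $\mathbb D$. Hence $M\subset V_y$ and $\Phi(\omega_c)\cong(V_y/M)[-1]$.

If $E=\cR_\rho^\vee$, or if $E=F_\rho$ with $\rho\in I_+$, then $\Phi(E)$ is a module and \eqref{eqn:serre} vanishes for degree reasons. If $E=F_\rho$ with $\rho\in I_-$, then $\Phi(E)\cong S_\rho[-1]$ and \eqref{eqn:serre} vanishes by Lemma~\ref{lem:socle}.
\end{proof}

\section{Chains of flops}\label{sec:flops}

Our next aim is to connect any two projective crepant resolutions by a composition of flop functors whose kernel is a Cohen--Macaulay sheaf. All crepant resolutions in this section are projective.

\subsection{Sheaves without cohomology}
For a crepant resolution $Z$, let $\sN(Z)\subset D(Z)$ be the full subcategory of objects $E$ that have proper support of dimension at most one and satisfy $\bR\Gamma(E)=0$. Let $\sC(Z)$ be the category of sheaves in $\sN(Z)$.

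The hypercohomology spectral sequence degenerates on a curve, so $E$ lies in $\sN(Z)$ if and only if every $\cH^k(E)$ lies in $\sC(Z)$; compare \cite[Lemma~3.1]{Bri02}. Thus the standard t-structure restricts to a bounded t-structure on $\sN(Z)$ with heart $\sC(Z)$. A nonzero sheaf $\cG\in\sC(Z)$ has no sections, so it is Cohen--Macaulay of dimension one and has amplitude in $[-2,0]$. Writing $[\cG]$ for its one-cycle, Riemann--Roch gives
\begin{equation}\label{eqn:RR}
\chi(E\lotimes\cG)=c_1(E)\cdot[\cG]\qquad\text{for all }E\in D(Z).
\end{equation}
The cycle $[\cG]$ is effective, nonzero and additive in exact sequences, so objects of $\sC(Z)$ have finite length.

\subsection{Flop kernels}
Let $Z_1,Z_2$ be crepant resolutions, and let $p,q$ be the projections from $Z_1\times Z_2$ to the first and second factors. An object $\cK\in D(Z_1\times Z_2)$ whose support is proper over both factors defines functors
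\[
\Xi_\cK:=\bR q_*(\cK\lotimes p^*(-))\colon D(Z_1)\to D(Z_2),\qquad
\Xi^t_\cK:=\bR p_*(\cK\lotimes q^*(-))\colon D(Z_2)\to D(Z_1).
\]
The projection formula gives
\begin{equation}\label{eqn:transpose}
\bR\Gamma\big(\Xi_\cK(E_1)\lotimes E_2\big)\cong\bR\Gamma\big(E_1\lotimes\Xi_\cK^t(E_2)\big).
\end{equation}
As the canonical bundles are trivial, the functor $D(Z_2)\to D(Z_1)$ with kernel $\cK^\vee[3]$ is both left and right adjoint to $\Xi_\cK$.

We call $\cK$ \emph{small} if $Z_1$ and $Z_2$ have a common open subset $U$, whose complements $C_i\subset Z_i$ are proper over $\CC$ and of dimension at most one, such that away from $C_1\times C_2$ the object $\cK$ is isomorphic to the structure sheaf of the diagonal of $U$. This property is preserved by $\cK\mapsto\cK^\vee[3]$ and, after shrinking $U$, by convolution.

The support of a small kernel has dimension three, and its fibres over either factor have dimension at most one. For $z\in Z_2$, the object
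\[
P_z:=\Xi_\cK^t(\cO_z)
\]
is the derived restriction of $\cK$ to $Z_1\times\{z\}$. Lemma~\ref{lem:CM} therefore shows that for small $\cK$,
\begin{equation}\label{eqn:criterion}
\cK\text{ is a Cohen--Macaulay sheaf}\iff P_z\text{ has amplitude in }[-3,0]\text{ for all }z\in Z_2.
\end{equation}
In that case $\cK$ has a single associated point, so it is a torsion-free sheaf of rank one on the closure $\Gamma\subset Z_1\times_XZ_2$ of the diagonal of $U$.

We use the following result from \cite[Theorem~1.1 and Section~4]{Bri02} and \cite[Theorem~1.1 and Proposition~4.2]{Che02}; see also \cite{BB22}. It applies equally with the roles of $Z_1$ and $Z_2$ exchanged.

\begin{theorem}[Bridgeland, Chen]\label{thm:flop}
Let $Z_1\to B\leftarrow Z_2$ be a flop, and let $\cK$ be the structure sheaf of $Z_1\times_BZ_2$. Then $\Xi_\cK^t$ is an equivalence that sends $\cO_{Z_2}$ to $\cO_{Z_1}$. Every $P_z$ lies in the heart $\operatorname{Per}(Z_1/B)$ of a t-structure, and this heart contains all skyscraper sheaves.
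\end{theorem}

This kernel is small. There are no negative extensions in either direction between $P_z$ and a skyscraper sheaf, so Serre duality and \eqref{eqn:criterion} show that it is Cohen--Macaulay. By a \emph{flop kernel} we mean a convolution of finitely many kernels as in Theorem~\ref{thm:flop}. The empty convolution is the structure sheaf of the diagonal.

\begin{lemma}\label{lem:rightexact}
Let $\cK$ be a flop kernel. Then $\Xi_\cK$ and $\Xi_\cK^t$ commute with $\bR\Gamma$, and they restrict to right t-exact equivalences between $\sN(Z_1)$ and $\sN(Z_2)$.
\end{lemma}

\begin{proof}
It is enough to treat $\Xi_\cK$ for a single flop. Taking $E_2=\cO_{Z_2}$ in \eqref{eqn:transpose} shows that $\Xi_\cK$ commutes with $\bR\Gamma$. Both $\Xi_\cK$ and its inverse have small kernels, so they preserve the property of having proper support of dimension at most one. Thus $\Xi_\cK$ identifies $\sN(Z_1)$ with $\sN(Z_2)$.

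Let $\cG\in\sC(Z_1)$. The fibres of $q$ on $\supp(\cG)\times Z_2$ have dimension at most one. Hence $\Xi_\cK(\cG)$ has no cohomology in degrees greater than one, and its cohomology in degree one is $R^1q_*(\cK\otimes p^*\cG)$. Since $\cK$ is a quotient of the structure sheaf, this is a quotient of $R^1q_*p^*\cG=H^1(\cG)\otimes\cO_{Z_2}=0$.
\end{proof}

\begin{lemma}\label{lem:CMkernel}
Let $\cK$ be a flop kernel that is a Cohen--Macaulay sheaf.
\begin{enumerate}
\item[(i)] The functor $\Xi_\cK$ sends each simple object of $\sC(Z_1)$ into $\sC(Z_2)$ or into $\sC(Z_2)[1]$. The analogous statement holds for $\Xi_\cK^t$.
\item[(ii)] For $z\in Z_2$, the object $P_z$ has cohomology only in degrees $-1$ and $0$. Moreover,
\[
\cH^{-1}(P_z)\in\sC(Z_1),\qquad\bR\Gamma\big(\cH^0(P_z)\big)\cong\CC,\qquad\Hom\big(\cH^0(P_z),\cG\big)=0\text{ for all }\cG\in\sC(Z_1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
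(i) Write $\Xi:=\Xi_\cK$. A sheaf $\cG\in\sC(Z_1)$ locally has a free resolution $0\to E^{-2}\to E^{-1}\to E^0$. The map $E^{-2}\to E^{-1}$ remains injective after pulling back and tensoring with $\cK$, because $\cK$ is torsion-free on $\Gamma$ and $\Gamma$ dominates $Z_1$. So $\Xi(\cG)$ lies in degrees at least $-1$. With Lemma~\ref{lem:rightexact}, we see that $\Xi$ sends $\sC(Z_1)$ into degrees $[-1,0]$. Passing to orthogonals of the aisles shows that $\Xi^{-1}$ sends $\sC(Z_2)$ into degrees $[0,1]$.

Now let $\cG$ be simple, and apply $\Xi^{-1}$ to the triangle $\cH^{-1}(\Xi\cG)[1]\to\Xi\cG\to\cH^0(\Xi\cG)$. We obtain a triangle $\cG'\to\cG\to\cG''$ in $\sN(Z_1)$, with $\cG'$ in degrees $[-1,0]$ and $\cG''$ in degrees $[0,1]$. Its long exact cohomology sequence shows that it is a short exact sequence in $\sC(Z_1)$. Hence $\cG'$ or $\cG''$ is zero, as required. The statement for $\Xi_\cK^t$ follows by symmetry.

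(ii) The sheaf $\cH^{-k}(P_z)$ is the $k$th Koszul homology of $\cK$ with respect to three local coordinates at $z$. These cut out a subset of codimension at least two in $\Gamma$, and $\cK$ is Cohen--Macaulay, so the Koszul homology vanishes for $k\geq2$ by \cite[Theorem~1.6.17]{BH98}. The sheaf $\cH^0(P_z)$ is nonzero because $\Gamma\to Z_2$ is surjective.

The inverse of a right t-exact equivalence is left t-exact. So for $\cG\in\sC(Z_1)$, the object $(\Xi^t_\cK)^{-1}(\cG)$ lies in nonnegative degrees, and its cohomology sheaves have no sections. Therefore
\[
\Hom\big(\cH^0(P_z),\cG\big)\cong\Hom(P_z,\cG)\cong\Hom\big(\cO_z,(\Xi^t_\cK)^{-1}(\cG)\big)=0.
\]
In particular, $\cH^0(P_z)\notin\sC(Z_1)$. Finally, $P_z$ has proper support of dimension at most one and $\bR\Gamma(P_z)\cong\CC$, so
\[
h^0\big(\cH^{-1}(P_z)\big)=h^1\big(\cH^0(P_z)\big)=0\quad\text{and}\quad h^1\big(\cH^{-1}(P_z)\big)+h^0\big(\cH^0(P_z)\big)=1.
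\]
As $\cH^0(P_z)\notin\sC(Z_1)$, we must have $h^0(\cH^0(P_z))=1$, and the remaining claims follow.
\end{proof}

\begin{proposition}\label{prop:kernel}
For any two projective crepant resolutions $W$ and $Z$, there is a flop kernel on $W\times Z$ that is a Cohen--Macaulay sheaf.
\end{proposition}

\begin{proof}
Let $H$ be a very ample effective divisor on $W$, and apply Theorem~\ref{thm:mmp} to its proper transform on $Z$. The resulting resolution maps to $\Proj\bigoplus_{n\geq0}H^0(nH)=W$, so it equals $W$. Reversing the order of the flops gives crepant resolutions $W=Z_0,Z_1,\dots,Z_r=Z$ and flops
\[
Z_i\stackrel{g_i}{\longrightarrow}B_i\longleftarrow Z_{i+1}
\]
such that $H$ is positive on every curve contracted by $g_i$. Let $\cK_i$ be the corresponding flop kernel on $W\times Z_i$. We prove by induction that $\cK_i$ is a Cohen--Macaulay sheaf. This is clear for $i=0$. Assume it for $i$, and set $\Theta:=\Xi^t_{\cK_i}$.

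We claim that $\Theta(\cG)\in\sC(W)$ whenever $\cG\in\sC(Z_i)$ is supported on a fibre of $g_i$. We may assume that $\cG$ is simple. The object $\Xi_{\cK_i}(\cO_W(H))$ agrees with $\cO_{Z_i}(H)$ in codimension one, so \eqref{eqn:transpose} and \eqref{eqn:RR} give
\[
\chi\big(\cO_W(H)\otimes\Theta(\cG)\big)=H\cdot[\cG]>0.
\]
Since $H$ is ample on $W$, the function $\chi(\cO_W(H)\otimes-)$ is nonpositive on $\sC(W)[1]$ by \eqref{eqn:RR}. The claim now follows from Lemma~\ref{lem:CMkernel}(i).

Let $z\in Z_{i+1}$, and let $P\in D(Z_i)$ be the image of $\cO_z$ under the functor of Theorem~\ref{thm:flop}. Then $P$ is supported on a scheme-theoretic fibre $c$ of $g_i$, and $\cH^0(P)=\cO_c$. Choose $u\in c$ and let $\cI$ be the kernel of $\cO_c\to\cO_u$. By Lemma~\ref{lem:CMkernel}(ii) for a single flop, both $\cH^{-1}(P)$ and $\cI$ lie in $\sC(Z_i)$. The object $\Xi^t_{\cK_{i+1}}(\cO_z)\cong\Theta(P)$ is an iterated extension of
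\[
\Theta\big(\cH^{-1}(P)\big)[1],\qquad\Theta(\cI)\qquad\text{and}\qquad\Theta(\cO_u).
\]
By the claim, the first two have amplitude in $[-3,-1]$ and $[-2,0]$ respectively. The third has amplitude in $[-3,0]$ by induction. Hence $\Theta(P)$ has amplitude in $[-3,0]$, and \eqref{eqn:criterion} completes the induction.
\end{proof}

\section{Nonprojective resolutions}\label{sec:nonprojective}

We treat an arbitrary crepant resolution by covering it with open subsets of projective ones and gluing the kernels from Proposition~\ref{prop:kernel}.

\begin{lemma}\label{lem:cover}
Every affine open subset $V$ of a crepant resolution $Z$ is isomorphic over $X$ to an open subset of a projective crepant resolution.
\end{lemma}

\begin{proof}
Write $\CC[V]=R[t_1,\dots,t_r]$. Let $D$ be the smallest effective divisor on $Z$ such that $D+\operatorname{div}(t_j)\geq0$ for all $j$. Then $D$ is disjoint from $V$, and the linear system spanned by $1,t_1,\dots,t_r$ has no fixed component. Applying Theorem~\ref{thm:mmp} to the proper transform of $D$ on $Y$ gives a projective crepant resolution $Z'$ and a proper birational morphism
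\[
g\colon Z'\longrightarrow\Proj\bigoplus_{n\geq0}H^0(nD).
\]
The open subset of the target on which the section $1\in H^0(D)$ is nonzero is affine, with coordinate ring $\bigcup_nH^0(nD)$. This ring contains $R[t_1,\dots,t_r]$, and it is contained in $\CC[V]$ because $D\cap V=\emptyset$. So that open subset is $V$. The morphism $g^{-1}(V)\to V$ is a proper birational morphism between open subsets of crepant resolutions, and hence an isomorphism.
\end{proof}

Let $W$ be a projective crepant resolution and $Z$ an arbitrary one. Choose a finite open cover $Z=\bigcup_aU_a$ such that each $U_a$ is an open subset of a projective crepant resolution $Z_a$. For each $a$, choose a Cohen--Macaulay flop kernel $\cK_a$ on $W\times Z_a$, and write $\Xi_a:=\Xi_{\cK_a}$. If $Z$ is projective we use the cover with one member, and if $Z=W$ we use the structure sheaf of the diagonal.

\begin{proposition}\label{prop:glue}
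There is an $R$-linear equivalence $\Xi\colon D(W)\to D(Z)$ such that $\Xi(E)|_{U_a}\cong\Xi_a(E)|_{U_a}$ for all $a$ and all $E\in D(W)$. Moreover, $\Xi(E)|_U\cong E|_U$ on a common open subset $U$ of $W$ and $Z$ whose complement has dimension at most one.
\end{proposition}

\begin{proof}
Let $\cQ_{ab}\in D(Z_a\times Z_b)$ be the convolution of $\cK_a^\vee[3]$ and $\cK_b$ over $W$. It is a small kernel for $\Xi_b\circ\Xi_a^{-1}$. Its derived fibre at a point $(z,z')$ is $\bR\Hom_W(P_z,P_{z'})[3]$, where $P_z$ and $P_{z'}$ are defined using $\cK_a$ and $\cK_b$ respectively. By Lemma~\ref{lem:CMkernel}(ii), we have $\Ext^k(P_z,P_{z'})=0$ for $k\leq-2$, and
\[
\Ext^{-1}(P_z,P_{z'})\cong\Hom\big(\cH^0(P_z),\cH^{-1}(P_{z'})\big)=0.
\]
The same holds with $z$ and $z'$ exchanged, so Serre duality gives $\Ext^k(P_z,P_{z'})=0$ for $k>3$. Thus $\cQ_{ab}$ has amplitude in $[-3,0]$. It is therefore a Cohen--Macaulay sheaf of rank one on the closure $\Gamma_{ab}$ of the graph of $Z_a\dashrightarrow Z_b$.

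Set $U_{ab}:=U_a\cap U_b$. The intersection of $\Gamma_{ab}$ with $Z_a\times U_{ab}$ is the diagonal of $U_{ab}$. This is nonsingular, so $\cQ_{ab}$ restricts to a line bundle on it. The line bundle is trivial because $\Xi_b\Xi_a^{-1}(\cO_{Z_a})\cong\cO_{Z_b}$. Since $\cK_b$ is the convolution of $\cK_a$ and $\cQ_{ab}$, we obtain isomorphisms
\[
\phi_{ab}\colon\cK_a|_{W\times U_{ab}}\stackrel{\sim}{\longrightarrow}\cK_b|_{W\times U_{ab}}.
\]
Choose an open subset $U$ common to $W$, $Z$ and all $Z_a$, with complement of dimension at most one, and fix identifications of each $\cK_a|_{W\times U}$ with the structure sheaf of the diagonal. Over $U\cap U_{ab}$, the map $\phi_{ab}$ is multiplication by a unit. This extends to a unit on $U_{ab}$, so after rescaling we may assume that $\phi_{ab}$ is the identity over $U\cap U_{ab}$. The sheaves are torsion-free on their supports, so the $\phi_{ab}$ now satisfy the cocycle condition. They define a sheaf $\cK$ on the closure in $W\times_XZ$ of the diagonal of $U$. Set $\Xi:=\Xi_\cK$.

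It remains to show that $\Xi$ is an equivalence. The kernel $\cK^\vee[3]$ defines a functor $\Xi'$ that is both left and right adjoint to $\Xi$. The kernel of $\Xi\circ\Xi'$ agrees with $\cQ_{ab}$ on $U_a\times U_b$. As $Z$ is separated, $\Gamma_{ab}\cap(U_a\times U_b)$ is the diagonal of $U_{ab}$. Hence this kernel is a line bundle on the diagonal of $Z$. It is trivial over $U$, and so it is trivial. Thus $\Xi\circ\Xi'$ is isomorphic to the identity, and $\Xi'$ is fully faithful. Its left and right adjoints coincide, and $D(W)$ is indecomposable because $W$ is connected. Hence $\Xi'$ is an equivalence by \cite[Theorem~3.3]{Bri99}, and so is $\Xi$.
\end{proof}

\section{Moving pure sheaves between resolutions}\label{sec:transport}

Keep the notation of Section~\ref{sec:nonprojective}, and let $\Xi\colon D(W)\to D(Z)$ be the equivalence from Proposition~\ref{prop:glue}. We identify two kinds of sheaf that $\Xi$ sends to pure sheaves.

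\begin{lemma}\label{lem:curves}
Let $\ell\subset W$ be a curve isomorphic to $\PP^1$. Then $\Xi(\cO_\ell(-1))$ is a Cohen--Macaulay sheaf of dimension one placed in degree $0$ or $-1$.
\end{lemma}

\begin{proof}
The sheaf $\cO_\ell(-1)$ is a simple object of $\sC(W)$. By Lemma~\ref{lem:CMkernel}(i), the restriction of $E:=\Xi(\cO_\ell(-1))$ to each $U_a$ is zero or has the stated form. Hence $\supp E$ is the disjoint union of the closed sets $\supp\cH^0(E)$ and $\supp\cH^{-1}(E)$. It is connected because $\End(E)\cong\CC$, so one of these sets is empty.
\end{proof}

\begin{proposition}\label{prop:surfaces}
Let $f\colon W\to\overline W$ be a birational morphism over $X$ with fibres of dimension at most one, where $\overline W$ is normal and projective over $X$. Let $L$ be the pullback of an ample line bundle $\overline L$ on $\overline W$. Suppose that a coherent sheaf $E$ on $W$ has amplitude in $[-1,0]$ and satisfies $R^1f_*E=0$. Then $\Xi(L^n\otimes E)$ is a sheaf for all $n\gg0$. It is torsion-free if $E$ is locally free.
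\end{proposition}

\begin{proof}
Both conclusions may be checked on the finitely many sets $U_a$. So we may assume that $Z$ is projective and that $\Xi=\Xi_\cK$ for a Cohen--Macaulay flop kernel $\cK$. Locally, $E$ is the cokernel of an injective map of free sheaves, and $\cK$ is torsion-free on $\Gamma$. Hence
\[
\mathcal F:=\cK\lotimes p^*E
\]
is a sheaf on $\Gamma$. Let $h:=f\times\operatorname{id}\colon W\times Z\to\overline W\times Z$. We claim that $R^1h_*\mathcal F=0$. The functor $R^1h_*$ is right exact, so it commutes with restriction to $\overline W\times\{z\}$. By Nakayama's lemma, it suffices to prove that
\begin{equation}\label{eqn:fibrewise}
R^1f_*(\cH\otimes E)=0,\qquad\text{where }\cH:=\cH^0(P_z)=\cK|_{W\times\{z\}},
\end{equation}
for every $z\in Z$.

We first show that $f^*f_*\cH\to\cH$ is surjective, following \cite[Lemma~3.1.3]{VdB04}. Let $\cH'$ be the image of this map and $\cG$ its cokernel. Grauert--Riemenschneider vanishing gives $R^1f_*\cO_W=0$, so $R^1f_*\cH'=0$. Also $f_*\cH'=f_*\cH$, and therefore $f_*\cG=0$. In particular $H^0(\cG)=0$. The sheaf $\cH$ has proper support of dimension at most one, and $H^1(\cH)=0$ by Lemma~\ref{lem:CMkernel}(ii), so $H^1(\cG)=0$. Thus $\cG\in\sC(W)$. The same lemma gives $\Hom(\cH,\cG)=0$, and so $\cG=0$.

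It follows that locally over $\overline W$, the sheaf $\cH\otimes E$ is a quotient of a direct sum of copies of $E$. Since $R^1f_*E=0$, this proves \eqref{eqn:fibrewise} and the claim. Writing $\overline p,\overline q$ for the projections from $\overline W\times Z$, we obtain
\[
\Xi(L^n\otimes E)\cong\bR\overline q_*\big(h_*\mathcal F\otimes\overline p^*\overline L^{\,n}\big).
\]
The sheaf $h_*\mathcal F$ is supported on $\overline W\times_XZ$, which is projective over $Z$ with relatively ample bundle $\overline p^*\overline L$. By Serre vanishing, this complex is a sheaf for $n\gg0$. If $E$ is locally free, then it is the direct image of a torsion-free sheaf under the dominant morphism $\Gamma\to Z$, so it is torsion-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $W=Y$, and let $L$ be the line bundle \eqref{eqn:L}. By Theorem~\ref{thm:CLY}, Lemma~\ref{lem:fibres} and Proposition~\ref{prop:vanishing}, the hypotheses of Proposition~\ref{prop:surfaces} hold for $f\colon Y\to\overline Y$ and each of the finitely many sheaves $F_\rho$ and $\cR_\rho^\vee$. Choose $n$ large enough for all of them, and define $\Psi_Z$ by \eqref{eqn:PsiZ}. This is an $R$-linear equivalence. It agrees with $\Psi$ on the open set $U$ from Proposition~\ref{prop:glue}, and it equals $\Psi$ when $Z=Y$.

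By $R$-linearity, $\Psi_Z(S_\rho)$ is supported on the fibre over $o$, which is proper and of dimension at most two. Its support is connected because $\End(\Psi_Z(S_\rho))\cong\CC$.

For $\rho\in I_+\cup I_-$, the object $L^{-n}\otimes\Xi(L^n\otimes F_\rho)$ is a sheaf. It agrees with $F_\rho$ on $U$, so its support has dimension two. This proves cases $(+)$ and $(-)$. For $\rho\in I_0$, Lemma~\ref{lem:fibres} gives $L^n\otimes\Psi(S_\rho)\cong\cO_{\ell_\rho}(-1)$, so case $(0)$ follows from Lemma~\ref{lem:curves}. Finally, $\Psi_Z(\cO_{\CC^3}\otimes\rho)\cong L^{-n}\otimes\Xi(L^n\otimes\cR_\rho^\vee)$ is a torsion-free sheaf that agrees with $\cR_\rho^\vee$ on $U$, so it has rank $\dim\rho$.
\end{proof}

\begin{remark}
When $Z$ is projective, the degree in case $(0)$ can be read off on $Y$. If $H$ is an ample divisor on $Z$, then \eqref{eqn:transpose} and \eqref{eqn:RR} give $\chi(\cO_Z(H)\otimes\Xi(\cO_{\ell_\rho}(-1)))=H\cdot\ell_\rho$. So the degree is $0$ if the proper transform of $H$ is positive on $\ell_\rho$, and it is $-1$ otherwise.
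\end{remark}

To include the trivial representation, we start from an iterated Hilbert scheme in place of $Y$.

\begin{lemma}\label{lem:iterated}
Suppose that $G$ has a central cyclic subgroup $N$ of type $\frac1m(1,1,m-2)$ with $m\geq3$. Then there is a projective crepant resolution $W$ and an equivalence $\Psi'\colon D^G(\CC^3)\to D(W)$ such that for every $\rho\in\Irr(G)$, the object $\Psi'(S_\rho)$ is a shift of a Cohen--Macaulay sheaf of dimension two.
\end{lemma}

\begin{proof}
First consider $Y_N:=N\hilb(\CC^3)$ and its equivalence $\Psi_N$. The lattice points of the junior simplex are $e_1$, $e_2$ and the points $v_j:=\frac1m(j,j,m-2j)$ for $0\leq j\leq m/2$. There is only one unimodular triangulation. Its interior edges are the segments $v_jv_{j+1}$, together with $v_je_1$ and $v_je_2$ for $0<j<m/2$.

We use two consequences of \cite[Theorem~1.2]{CCL17}. A nontrivial character is of type $(0)$ only if it marks exactly one edge in Reid's recipe. Also, the image of the simple module for the trivial character is concentrated in degree $-2$ if the fibre over the origin has no one-dimensional component, that is, if no interior edge has both endpoints on the boundary.

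The second condition holds because $m\geq3$. For the first, the edges $v_je_1$ and $v_je_2$ have the same marking, because interchanging $x_1$ and $x_2$ commutes with $N$. The edges $v_jv_{j+1}$ are all marked by the character of $x_1$, and there are at least two of them when $m\geq4$. When $m=3$, all three interior edges have that marking. So no character is of type $(0)$. Every $\Psi_N(S_\psi)$ has amplitude in $[-3,0]$, so with Theorem~\ref{thm:CLY} we conclude that for each character $\psi$ of $N$ there is $k(\psi)\in\{-2,-1,0\}$ such that $\Psi_N(S_\psi)$ has amplitude in $[k(\psi)-1,k(\psi)]$.

Now let $W:=(G/N)\hilb(Y_N)$. By \cite{BKR01} and \cite[Section~2]{IIN13}, this is a projective crepant resolution of $X$, and the two universal families define equivalences
\[
D(W)\stackrel{\sim}{\longrightarrow}D^{G/N}(Y_N)\stackrel{\sim}{\longrightarrow}D^G(\CC^3).
\]
Their composition sends each $\cO_w$ to a $G$-constellation $V'_w$ whose restriction to $N$ has a filtration by $N$-clusters. Let $\Psi'$ be the inverse of the composition.

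Let $\rho\in\Irr(G)$. The central subgroup $N$ acts on $\rho$ by a character $\psi$, and $\Ext^i_G(S_\rho,V'_w)$ is a direct summand of $\Ext^i_N(S_\psi,V'_w)^{\oplus\dim\rho}$. By the filtration, the latter vanishes for $i\notin\{-k(\psi),1-k(\psi)\}$. Hence $\Psi'(S_\rho)$ has amplitude in $[k(\psi)-1,k(\psi)]$. It is nonzero and supported over $o$, so Lemma~\ref{lem:CM} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trivial}]
Take $W$ and $\Psi'$ from Lemma~\ref{lem:iterated}. Apply Proposition~\ref{prop:surfaces} with $f$ the identity and $L$ any ample line bundle on $W$. For $n\gg0$, the equivalence $\Xi(L^n\otimes\Psi'(-))$ sends every $S_\rho$ to a pure sheaf. Its support has dimension two by Proposition~\ref{prop:glue}.

If $G$ is nonabelian, then $\CC^3$ has an irreducible summand of dimension at least two. By Schur's lemma, in suitable coordinates the centre of $G$ consists of matrices $\operatorname{diag}(\lambda,\lambda,\lambda^{-2})$. It is therefore cyclic of type $\frac1m(1,1,m-2)$, where $m$ is its order.
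\end{proof}

\section{A resolution for which every GIT chamber fails}\label{sec:example}

We finish by proving Theorem~\ref{thm:sharp}, so let $G\cong(\ZZ/8)^2$ be as in that statement. The ring $R$ is generated by $x_1^8,x_2^8,x_3^8$ and $x_1x_2x_3$. The lattice points of the junior simplex are $\frac18(a,b,c)$ for nonnegative integers with $a+b+c=8$. Consider the four interior points
\[
u_0=\tfrac18(4,2,2),\qquad u_1=\tfrac18(5,2,1),\qquad u_2=\tfrac18(6,1,1),\qquad u_3=\tfrac18(1,3,4).
\]
In the coordinates $(a,b)$, the vectors $u_i-u_0$ are $(1,0)$, $(2,-1)$ and $(-3,1)$. They sum to zero and any two form a basis of $\ZZ^2$. So the triangle $u_1u_2u_3$ is the union of three unimodular triangles that meet at $u_0$.

Assign height $0$ to these four points and height $1$ to all other lattice points. This defines a regular subdivision of the junior simplex that has $u_1u_2u_3$ as a cell. Successive star subdivisions at all lattice points refine it to a regular unimodular triangulation. Let $Z$ be the corresponding projective crepant resolution, and let $D_i$ be the toric divisor defined by $u_i$. Each $D_i$ lies over $o$. The surface $D_0$ is isomorphic to $\PP^2$, it meets each of $D_1,D_2,D_3$ in a line, and it meets no other toric divisor.

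\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\Psi'$ be as in the statement, and set $T_\rho:=\Psi'(\cO_{\CC^3}\otimes\rho)^\vee$. Since $\End(T_\rho)\cong R$ as an $R$-module, each $T_\rho$ is a line bundle. After twisting $\Psi'$ by a line bundle, we may assume that $T_{\rho_0}=\cO_Z$. For $z\in Z$, the object $V'_z:=(\Psi')^{-1}(\cO_z)$ satisfies $\bR\Hom(\cO_{\CC^3}\otimes\rho,V'_z)\cong T_\rho|_z$. So $V'_z$ is a module whose $\rho$-isotypic part is $T_\rho|_z$. By $R$-linearity, it is nilpotent when $z$ lies over $o$.

Let $\psi$ be the character by which $G$ acts on $x_1^4$. The semi-invariants with this character are generated over $R$ by $x_1^4$ and $x_2^4x_3^4$. These define sections $s$ and $t$ of $T_\psi$, whose values at $z$ give the action of the two monomials on the invariant part of $V'_z$. By $R$-linearity,
\begin{equation}\label{eqn:relation}
(x_1x_2x_3)^4\,s=x_1^8\,t.
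\end{equation}
As $\psi^2$ is trivial, $x_1^4$ also defines a map $T_\psi\to\cO_Z$, and this sends $s$ to $x_1^8$. Hence the divisor of $s$ is supported on toric divisors.

Suppose that $\cH^{-2}(\Psi'(S_\rho))=0$ for all $\rho\neq\rho_0$. Each $\Psi'(S_\rho)$ has amplitude in $[-3,0]$ and is supported over $o$, so it has no cohomology in degree $-3$ either. Let $z$ be a general point of one of the $D_i$. Near $z$, the cohomology sheaves of $\Psi'(S_\rho)$ have projective dimension at most one, so $\Psi'(S_\rho)$ has amplitude in $[-2,0]$ there for $\rho\neq\rho_0$. Therefore
\[
\Hom_A(V'_z,S_\rho)\cong\Ext^3\big(\Psi'(S_\rho),\cO_z\big)^*=0\qquad\text{for all }\rho\neq\rho_0.
\]
Thus the nilpotent module $V'_z$ is generated by its invariant part, and so $s$ and $t$ do not both vanish at $z$.

By \eqref{eqn:relation}, the rational function $s/t$ has order $a-4$ along the divisor defined by $\frac18(a,b,c)$. Hence $s$ vanishes along $D_0,D_1,D_2,D_3$ to order $\max(0,a-4)$, that is, to orders $0,1,2,0$ respectively. It follows that $T_\psi|_{D_0}\cong\cO_{\PP^2}(3)$.

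The fibres of $Z\to X$ have dimension at most two and $X$ is affine, so $H^3$ vanishes on coherent sheaves on $Z$. The restriction map
\[
H^2(Z,T_\psi^{-1})\longrightarrow H^2\big(\PP^2,\cO_{\PP^2}(-3)\big)\cong\CC
\]
is therefore surjective. But $\Psi'$ identifies $H^2(Z,T_\psi^{-1})$ with $\Ext^2_A(\cO_{\CC^3},\cO_{\CC^3}\otimes\psi)=0$, a contradiction.
\end{proof}

\end{document}
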